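\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\FCS}{\mathit{FCS}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip{\it #1}}
\newcommand{\qed}{\hfill$\square$}
\begin{document}
\title{Homotopy type of the exterior and finiteness of the set of knotted tori in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

When does a manifold have only finitely many smooth embeddings into a sphere, up to isotopy? In codimension at least $3$ this was answered for spheres by Haefliger [1]. For disjoint unions of spheres it was answered by Crowley, Ferry and M.~Skopenkov [3], building on [2]. We answer it for {\it knotted tori}, that is, embeddings $S^p\times S^q\to S^m$. Throughout,
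$$1\le p\le q,\qquad N=S^p\times S^q,\qquad n=p+q,\qquad k=m-n\ge1,$$
and $E^m(N)$ is the set of smooth embeddings $N\to S^m$ up to smooth isotopy.

In the metastable range $m\ge p+3q/2+2$, knotted tori were described modulo knots in [4]. Cencelj, Repov\v s and M.~Skopenkov [5] treated the range $p+4q/3+2<m<p+3q/2+2$, $m>2p+q+2$. There $E^m(N)$ is infinite exactly when $4$ divides $q+1$ or $n+1$. The strongest criterion known so far involves the sets $\FCS(i,j)$ of [3]. Such a set consists of $(1,1)$ and the following pairs $(r,s)$ of positive integers.

\smallskip
\noindent\begin{tabular}{@{}lp{9cm}}
$i,j$ even: & $r=2$, $s$ even; \ $s=2$, $r$ even; \ all $r,s\ge3$ except $(3,4)$ and $(4,3)$.\\
$i$ odd, $j$ even: & $r=2$, $s$ odd; \ $s=2$, $r\equiv0,3 \bmod 4$; \ all $r,s\ge3$ except $(4,3)$.\\
$i,j$ odd: & $r=2$, $s\equiv1,2\bmod4$; \ $s=2$, $r\equiv1,2\bmod4$; \ all $r,s\ge3$.\\
$i$ even, $j$ odd: & the pairs with $(s,r)\in\FCS(j,i)$.
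\end{tabular}

\hd{Theorem 1.} [6] {\it Let $2p+q+2<m<p+3q/2+2$. Then $E^m(N)$ is infinite if and only if $4$ divides $q+1$ or $n+1$, or $(k-2)r+(k+p-2)s=m-3$ for some $(r,s)\in\FCS(k,k+p)$.}
\smallskip

The inequality $m>2p+q+2$ allows one to span a meridian of the torus by a disc in general position. It thereby gives the group structure on $E^m(N)$ which underlies [5], [6] and the integral refinement [7]. For $p+q+3\le m\le 2p+q+2$ only special cases were known below the metastable range; see [7, \S1.3]. Our result has no dimension restrictions.

\hd{Theorem 2.} {\it For $k\ge3$ the set $E^m(S^p\times S^q)$ is infinite if and only if at least one of the following conditions holds:

\smallskip
{\rm(a)} some $j\in\{p,q,p+q\}$ satisfies $4\mid j+1$ and $j\ge 2k-3$;

{\rm(b)} $k$ is odd and $k-1\in\{p,q\}$;

{\rm(c)} $q$ is odd and $m=2q+1$;

{\rm(d)} $(k-2)r+(k+p-2)s=m-3$ for some $(r,s)\in\FCS(k,k+p)$ with $s\ge2$.

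\smallskip
\noindent For $k=2$ the set is infinite. For $k=1$ it is infinite if and only if $p=1$, or $4\mid p+1$, or $4\mid q+1$, or $p=q$ is odd.}
\smallskip

For example, the set of knotted tori $S^1\times S^q\to S^{q+4}$ is finite exactly for $q=1,4,5,9$. The set $E^{12}(S^3\times S^6)$ is infinite by (a), although the conditions of Theorem~1 all fail. So the lower bound on $m$ cannot simply be deleted from Theorem~1. The substance of Theorem~2 is the case $k\ge3$, and its proof does not use Theorem~1. The cases $k=1,2$ are close to classical results (for $k=1$ see [9]) and are included for completeness.

Our approach is to study the exterior of the torus relative to its boundary. The passage from homotopy types of exteriors to embeddings is the surgery method of Browder, Levine and Wall [10, \S11]. We build the exterior from its boundary by attaching four cells. The first two play the role of the webs of [5], but they need not be embedded. The attaching maps are controlled by Quillen's Lie models. Fresse, Turchin and Willwacher [8] constructed a finite-to-one invariant of embeddings equipped with a regular homotopy to the standard one. A count of the trees of degree zero in their graph complex suggested the form of our criterion, but their results are not used in the proof.

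\medskip
We need some definitions. Fix stable trivializations of $TN$ and $TS^m$. Let $k\ge3$ and let $f:N\to S^m$ be an embedding. Its normal bundle $\nu$ is oriented and stably trivialized. Identify the disc bundle of $\nu$ with a tubular neighborhood, and let $\pr:Y\to N$ be the sphere bundle. The {\it exterior} $C$ is the closure of the complement of this neighborhood. It is simply connected and $\partial C=Y$.

By Alexander duality, $\tilde H_*(C)$ is free on three generators, of degrees $k-1$, $k+p-1$, $k+q-1$. By the Mayer--Vietoris sequence and excision,
\begin{equation}\label{hom}
H_j(Y)\cong H_j(N)\oplus H_j(C),\qquad \pr_*\partial:H_{j+1}(C,Y)\cong H_j(N)\qquad(0<j<m-1).
\end{equation}
The only other nonzero group of the pair is $H_m(C,Y)=\Z$.

Linking number with $f(N)$ is a class in $H^{k-1}(C)$. Its restriction $u\in H^{k-1}(Y)$ equals $1$ on the fibres. The {\it type} of $f$ is the isomorphism class of the triple formed by $\nu$, the homotopy class of its stable trivialization, and $u$. For embeddings of one type we identify these triples, so that the exteriors have a common boundary $Y$. The main lemma is the following.

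\hd{Lemma 3.} {\it Let $3\le k\le n$ and let {\rm(a)--(d)} fail. Then the exteriors of the embeddings of a given type have finitely many homotopy types relative to~$Y$.}

\hd{Lemma 4.} {\it Let $3\le k\le n$ and let {\rm(a)} and {\rm(b)} fail. Then there are finitely many types.}
\smallskip

Let $M$ be a compact simply connected $m$-manifold with $m\ge5$ and $\partial M\ne\varnothing$. A {\it structure} on $M$ is a homotopy equivalence $h:M'\to M$ of smooth manifolds which is a diffeomorphism on the boundary. It has a normal invariant in $[M/\partial M,G/O]$. The image $\Delta(h)\in\widetilde{KO}(M/\partial M)$ of the normal invariant is the difference of the stable normal bundles of $M'$ and $M$. Let $p_i(h)\in H^{4i}(M,\partial M;\Q)$ be its Pontryagin classes.

We use the surgery exact sequence [10, \S10] in the following form. An element of $[M/\partial M,G/O]$ comes from a structure if and only if its surgery obstruction (the signature or Arf invariant) vanishes. Structures with the same normal invariant differ, up to diffeomorphism relative to the boundary, by connected sum with one of the finitely many homotopy spheres. The next lemma is a standard consequence.

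\hd{Lemma 5.} {\it Up to diffeomorphism relative to the boundary, there are finitely many structures with $p_i(h)=0$ for all $0<4i<m$.}

\hd{Proof of Theorem 2 for $k\ge3$: finiteness.} We assume Lemmas 3--5 for the moment. Suppose that (a)--(d) fail. If $k>n$, all embeddings are isotopic by the Whitney--Wu theorem [12, \S2]. So let $k\le n$.

By Lemmas 3 and 4 it suffices to consider embeddings of one type whose exteriors $C'$ admit a homotopy equivalence $h:C'\to C$, identical on $Y$, to one fixed exterior. Both $C'$ and $C$ inherit stable tangent trivializations from $S^m$. These agree along $Y$ up to homotopy, because the types coincide. Hence $\Delta(h)=0$. By Lemma~5 there are finitely many $C'$ up to diffeomorphism identical on $Y$.

Such a diffeomorphism, glued to the identity of the tubular neighborhood, gives an orientation preserving diffeomorphism of $S^m$ taking one embedding to the other. The first embedding lies in a smooth ball. By the disc theorem the restriction of the diffeomorphism to this ball is isotopic to the inclusion. So the two embeddings are isotopic. \qed

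\hd{Proof of Lemma 4.} Let $V=SO/SO(k)$ be the classifying space of stably trivialized oriented bundles of rank $k$, with universal bundle $\zeta$. Form the fibration $B\to V$ whose fibre over a point consists of the maps from the unit sphere of $\zeta$ at that point to $K(\Z,k-1)$ which represent the orientation class. This fibre is itself a $K(\Z,k-1)$. Every type is given by a map $N\to B$, and homotopic maps give the same type.

The group $\pi_j(V)$ has rank one if $4\mid j+1$ and $j\ge2k-1$, or if $j=k$ is even. Otherwise it is finite. For even $k$, no nonzero multiple of the class of $TS^k$ in $\pi_k(V)$ lifts to $B$, since the existence of $u$ forces the Euler class to vanish. Hence for even $k$ the boundary map $\pi_k(V)\to\Z$ has finite kernel and cokernel.

Thus $\pi_j(B)$ can be infinite only if $4\mid j+1$ and $j\ge2k-1$, or if $k$ is odd and $j=k-1$. By our assumptions $\pi_p(B)$, $\pi_q(B)$ and $\pi_n(B)$ are finite. So $[N,B]$ is finite. \qed

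\hd{Proof of Lemma 5.} If $4\mid m$, the signature obstruction is a nonzero multiple of $p_{m/4}(h)$, because the lower classes vanish. So all the $p_i(h)$ vanish, and $\Delta(h)$ lies in the finite torsion subgroup of $\widetilde{KO}(M/\partial M)$. The map $[M/\partial M,G/O]\to\widetilde{KO}(M/\partial M)$ has finite kernel, since the homotopy groups of $G$ are finite. Hence there are finitely many normal invariants, and each comes from finitely many structures. \qed

\medskip
For Lemma 3 we need some algebra. Write $\LL(z,y,\dots)$ for the free graded Lie algebra over $\Q$ on generators of positive degree. Write $\LL_{r,s}$ for the part of $\LL(z,y)$ spanned by brackets with $r$ letters $z$ and $s$ letters $y$. Recall that $\LL(z)$ is spanned by $z$ and $[z,z]$, and that $[z,z]\ne0$ exactly when $\deg z$ is odd.

\hd{Lemma 6.} {\it {\rm(i)} If $\gamma\in\LL(z,y,\dots)$ is homogeneous and $[\gamma,z]=0$, then $\gamma\in\LL(z)$.

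{\rm(ii) [3, \S\S2.2--2.3]} Let $\deg z=i-2$, $\deg y=j-2$ and $r,s\ge1$. The surjection
$$\LL_{r,s-1}\oplus\LL_{r-1,s}\to\LL_{r,s},\qquad(\beta,\gamma)\mapsto[\beta,y]+[\gamma,z],$$
has nonzero kernel if and only if $(r,s)\in\FCS(i,j)$.}
\smallskip

To see (i), note that $z\gamma=\pm\gamma z$ in the tensor algebra. Suppose that some monomial of $\gamma$ contains another letter, and choose such a monomial $\mu$ with the longest initial string of letters $z$. Then $z\mu$ occurs in $z\gamma$ but not in $\gamma z$, a contradiction. In (ii), the dimension of the kernel is the multiplicity $m(r,s)$ of [3].

We use the following properties of Lie models [11, \S\S22--24]. A simply connected finite complex $X$ has a model, which is a free graded Lie algebra with a differential whose homology in degree $j-1$ is $\pi_j(X)\otimes\Q$. The generators of the minimal model correspond to a basis of $\tilde H_*(X;\Q)$, with degrees lowered by one. If $X$ is formal, the differential can be taken quadratic and dual to the cup product. Maps are represented by morphisms of models, whose linear parts give the maps in homology. Attaching a cell adjoins a generator whose differential represents the attaching map.

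\hd{Proof of Lemma 3} has five steps. Fix a type, and with it $Y$ and $u$. Note that $q\ge2$, since $n\ge3$. Whenever an object turns out to have finitely many possible values, we fix one value and keep only the corresponding embeddings.

\step{Step 1. The first web and the cell structure.} There is $\phi_1\in\pi_p(Y)$ which projects to the class of $S^p\times*$ and is null-homotopic in $C$. For $p=1$ this holds because $C$ is simply connected. For $p\ge2$ it follows from (\ref{hom}) and the relative Hurewicz theorem.

The class $u$ vanishes on $\phi_1$. So the classes $\phi_1$ of two embeddings differ by the image of an element of $\pi_p(S^{k-1})$ on which $u$ vanishes. Such an element has finite order. Indeed, if $p=k-1$ it is zero. Otherwise $\pi_p(S^{k-1})$ is infinite only when $k$ is odd and $p=2k-3$, which is case (a). So we may fix $\phi_1$.

The space $X_1=Y\cup_{\phi_1}D^{p+1}$ is simply connected, and the inclusion $Y\to C$ extends to $g:X_1\to C$. By (\ref{hom}), the relative homology of $g$ is $\Z$ in degrees $q+1$, $n+1$, $m$, and zero otherwise. The Hurewicz and Whitehead theorems give
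$$X_2=X_1\cup_{\phi_2}D^{q+1},\qquad X_3=X_2\cup_{\phi_3}D^{n+1},\qquad C\simeq X_3\cup_{\phi_4}D^m\ \text{ relative to }Y.$$
Here $\phi_2$ generates the kernel of $\pi_q(X_1)\to\pi_q(C)$, and $\phi_3$ generates the kernel of $\pi_n(X_2)\to\pi_n(C)$. The map $H_*(Y)\to H_*(C)$ is onto and $H_*(C)$ is free. Hence the Hurewicz image of each of $\phi_2,\phi_3,\phi_4$ generates an infinite cyclic direct summand. In particular $H_*(X_1)\to H_*(X_3)$ is onto.

\step{Step 2. A model of $X_1$.} Rationally, $u$ is induced by a map $\hat u:Y\to S^{k-1}_\Q$. For even $k$ this holds because $S^{k-1}_\Q=K(\Q,k-1)$. For odd $k$ the only obstruction is $u^2$. It vanishes because it comes from $H^{2k-2}(C)$, which is zero as (b) fails. Fix $\hat u$.

By the Leray--Hirsch theorem, $(\pr,\hat u):Y\to N\times S^{k-1}_\Q$ is a rational homology equivalence. The map $\hat u\phi_1$ is null-homotopic, since either $\pi_p(S^{k-1}_\Q)=0$ or $p=k-1$, as in Step~1. Therefore $X_1$ is rationally equivalent to
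$$T=(S^p\times S^q\times S^{k-1})/(S^p\times*\times*).$$
Spheres are formal, so $T$ has the commutative model $\Q\oplus\bigl(H^*(S^p)\otimes\tilde H^*(S^q\times S^{k-1})\bigr)$ with zero differential. Thus $X_1$ has a minimal Lie model $\mathcal L$ with the following generators.
$$\begin{array}{c|cccccc}
&z&y&x&b&c&\omega\\ \hline
\text{cycle}&S^{k-1}&S^p\times S^{k-1}&S^q\times S^{k-1}&S^q&N&N\times S^{k-1}\\
\text{degree}&k-2&k+p-2&k+q-2&q-1&n-1&m-2
\end{array}$$
After changing signs of generators, the differential is
$$dz=dy=db=dc=0,\qquad dx=[b,z],\qquad d\omega=[b,y]+[c,z].$$
In particular we obtain classes $b\in\pi_q(X_1)\otimes\Q$ and $c\in\pi_n(X_1)\otimes\Q$ which do not depend on the embedding.

We record a consequence of the degrees. The number $m-2-\deg x=p$ is positive and less than $\deg y\le\deg x$. Hence
\begin{equation}\label{deg}
\LL(z,y,x)_{m-2}=\LL(z,y)_{m-2}+\Q\cdot(\mathrm{ad}\,z)^a x,\qquad a=p/(k-2)\ge1,
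\end{equation}
where the last summand is present only if $a$ is an integer.

\step{Step 3. The classes $b$ and $c$ vanish in $C$.} Represent $g$ by a morphism $\Phi$ from $\mathcal L$ to the minimal model of $C$. The cycles corresponding to $z,y,x$ form a basis of $\ker\pr_*$ in degrees below $m-1$. By (\ref{hom}) they go to a basis of $\tilde H_*(C;\Q)$. So $\Phi z,\Phi y,\Phi x$ freely generate the model of $C$, and we denote them again by $z,y,x$. Put $\beta=\Phi b$ and $\gamma=\Phi c$. Then
\begin{equation}\label{rel}
dz=dy=0,\qquad dx=[\beta,z],\qquad[\beta,y]+[\gamma,z]=d\Phi\omega.
\end{equation}
Since $\deg\beta<\deg x$, we have $\beta\in\LL(z,y)$. By (\ref{deg}), $d\Phi\omega\in[\LL(z,y),z]$. Setting $x=0$ in the last equation of (\ref{rel}) gives $[\beta,y]\in[\LL(z,y),z]$. The same inclusion holds for each component $\beta_{r,s}\in\LL_{r,s}$ of $\beta$. We show that all these components vanish.

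If $r,s\ge1$ and $\beta_{r,s}\ne0$, then $(r,s+1)\in\FCS(k,k+p)$ by Lemma 6(ii). The degree of $[\beta,y]$ is $m-3$, so (d) holds, a contradiction.

Let $s=0$. A multiple of $z$ can occur only if $q=k-1$. Its coefficient is proportional to the value of $u$ on $S^q\times*\subset N\times S^{k-1}_\Q$, which is zero. A nonzero multiple of $[z,z]$ requires $k$ odd and $q=2k-3$, which gives (a).

Let $r=0$. Then $[\beta_{0,s},y]=0$. If $\beta_{0,1}\ne0$, then $[y,y]=0$, so $\deg y=q-1$ is even, which gives (c). If $\beta_{0,2}\ne0$, then $\deg y$ is odd and $q=2\deg y+1\ge2k-3$, which gives (a).

Thus $\beta=0$. By (\ref{rel}) the differential of the model of $C$ vanishes and $[\gamma,z]=0$. By Lemma 6(i), $\gamma\in\LL(z)$. A nonzero multiple of $z$ would give $n=k-1$, contrary to $k\le n$. A nonzero multiple of $[z,z]$ would give $k$ odd and $n=2k-3$, which is case (a). So $\gamma=0$.

\step{Step 4. The second web and the third cell.} The class $b$ has nonzero Hurewicz image and vanishes in $\pi_q(C)\otimes\Q$. Hence $\phi_2\otimes1$ lies on the fixed line $\Q b$. The Hurewicz image of $\phi_2$ generates a direct summand, so $\phi_2\otimes1$ is determined up to sign. As $\pi_q(X_1)$ is finitely generated, there are finitely many possible $\phi_2$. Fix one.

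Since $n>q$, the class $c$ still has nonzero Hurewicz image in $X_2$. The same argument shows that $\phi_3\otimes1\in\Q c$ and that there are finitely many possible $\phi_3$. Fix one. Now $X_3$ is fixed.

\step{Step 5. The top cell.} A self-map $h$ of $X_3$ fixed on $X_1$ is the identity on homology, by the last sentence of Step~1. So it is a homotopy equivalence, and replacing $\phi_4$ by $h_*\phi_4$ preserves the homotopy type of $X_3\cup D^m$ relative to $Y$. It remains to move $\phi_4\otimes1$ into a finite set by such maps.

A model of $X_3$ is obtained from $\mathcal L$ by adjoining generators $b',c'$ with $db'=b$ and $dc'=c$. The elements
$$\hat x=x-[b',z],\qquad\hat\omega=\omega-[b',y]-[c',z]$$
are cycles. The model is the free product of $\LL(z,y,\hat x,\hat\omega)$ and the acyclic algebra $\LL(b,b',c,c')$. Put $L=\LL(z,y,\hat x)$. Then
$$\pi_{m-1}(X_3)\otimes\Q=\Q\hat\omega\oplus L_{m-2}.$$
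Changing the sign of $\phi_4$ if necessary, we may assume that its Hurewicz image is a fixed generator of $H_{m-1}(X_3)=\Z$. Then $\phi_4\otimes1=\lambda\hat\omega+\ell$, where $\lambda\ne0$ is fixed and $\ell$ lies in a fixed coset of a lattice $\Lambda\subset L_{m-2}$. Put $I=[L_n,z]$. By (\ref{deg}),
\begin{equation}\label{span}
L_{m-2}=I+[\LL(z,y)_q,\,y].
\end{equation}

We first move $\ell$ modulo $I$. For $\alpha\in\pi_{q+1}(X_1)$ let $h_\alpha:X_2\to X_2$ pinch a sphere off the cell $D^{q+1}$ and map this sphere by $\alpha$. The map $h_\alpha$ is fixed on $X_1$, and $h_{\alpha_1}h_{\alpha_2}\simeq h_{\alpha_1+\alpha_2}$. So $\pi_{q+1}(X_1)$ acts on $\pi_n(X_2)$. This action fixes $\phi_3\otimes1$, which comes from $X_1$. Hence the orbit of $\phi_3$ is finite, and its stabilizer has finite index.

Let $\alpha$ run over the elements of this stabilizer with $\alpha\otimes1\in\LL(z,y)_q$. Then $h_\alpha$ extends to $X_3$. In the model, an extension is the identity on $\mathcal L$, and it acts by $b'\mapsto b'+\bar\alpha$, $c'\mapsto c'+\eta$. Here $\bar\alpha$ is $\alpha\otimes1$ times a fixed nonzero scalar, and $\eta$ is a cycle, whose class lies in $L_n$. Therefore
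$$\hat x\mapsto\hat x-[\bar\alpha,z],\qquad\hat\omega\mapsto\hat\omega-[\bar\alpha,y]-[\eta,z].$$
By (\ref{deg}), the first substitution changes $\ell$ only by an element of $I$. So modulo $I$ the element $\ell$ is translated by $-\lambda[\bar\alpha,y]$. By (\ref{span}) these translations span $L_{m-2}/I$. Hence they form a subgroup of finite index in the image of $\Lambda$, and we can bring $\ell$ into one of finitely many cosets of $I$.

Now pinch a sphere off the cell $D^{n+1}$ instead, and map it by $\alpha\in\pi_{n+1}(X_3)$. This acts by $c'\mapsto c'+\bar\alpha$, where $\bar\alpha\in L_n$ is again a fixed nonzero multiple of $\alpha\otimes1$, and it fixes the other generators. It translates $\ell$ by $-\lambda[\bar\alpha,z]$. These translations form a subgroup of finite index in $\Lambda\cap I$. So $\ell$ can be brought into a finite set. \qed

\medskip
We turn to infinite families. For case (a) we re-embed a neighborhood of the torus by surgery on its exterior. Let $j=4i-1$, and let $\chi\in H^j(SO;\Q)$ be the cohomology suspension of $p_i$; it is a primitive class. Let $K\subset S^m$ be a compact submanifold of codimension $0$. The derivative of an orientation preserving embedding $F:K\to S^m$, read in the stable trivialization of $TS^m$, is a map $K\to SO$. The pullback $\theta(F)\in H^j(K;\Q)$ of $\chi$ is an isotopy invariant.

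\hd{Lemma 7.} {\it Let $m\ge5$ and $j=4i-1<m-1$. Suppose that $M=S^m\setminus\mathrm{Int}\,K$ is simply connected, and that some map $K\to S^j$ is nonzero on $H^j(\,\cdot\,;\Q)$. Then there are orientation preserving embeddings $F_t:K\to S^m$, $t\in\Z$, with pairwise distinct $\theta(F_t)$, whose exteriors $M_t$ are homotopy equivalent to $M$ relative to $\partial K$.}

\hd{Proof.} Consider the composition
$$\xi_t:M/\partial M=S^m/K\to\Sigma K\to S^{4i}\to G/O,$$
where the last map is $t$ times an element of infinite order. The classes $p_i(\xi_t)$ are pairwise distinct, because $\delta:H^j(K;\Q)\to H^{4i}(S^m,K;\Q)$ is injective.

The composition $S^m\to S^m/K\to\Sigma K$ is null-homotopic. So the normal map given by $\xi_t$, glued to the identity of $K$, is normally bordant to the identity of $S^m$. Hence its surgery obstruction vanishes, and $\xi_t$ comes from a structure $h_t:M_t\to M$.

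The union $K\cup M_t$ is a homotopy sphere. Take the connected sum of $M_t$ with the inverse of this sphere. This does not change $p_i(h_t)$, as $4i<m$, and now $K\cup M_t\cong S^m$. We obtain an embedding $F_t$. The stable trivializations of $M_t$ and $M$ differ along the boundary by the derivative of $F_t$. Hence $p_i(h_t)=\pm\delta\theta(F_t)$, and the classes $\theta(F_t)$ are distinct. \qed

\hd{Proof of Theorem 2 for $k\ge3$: infinite families.}

\step{Case (a).} On $S^m\subset\R^{p+1}\times\R^{q+1}\times\R^{k-1}$ consider the map
$$\rho(v_1,v_2,v_3)=(|v_1|^2-|v_2|^2,\,v_3)\in\R^k.$$
The standard torus is the regular level set $\rho^{-1}(0)$. Let $K=N\times D^k$ be the preimage of a small disc, with projection to $D^k$ given by $\rho$. Let $w_0\in S^{k-1}$ be the last basis vector. The exterior $M$ has two properties:

\smallskip
(A) the projection $N\times S^{k-1}\to S^{k-1}$ extends over $M$, namely by $\rho/|\rho|$;

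(B) $N\times w_0$ is null-homotopic in $M$, since it lies in an open hemisphere missing the torus.
\smallskip

\noindent Apply Lemma 7 to a projection or collapse $N\to S^j$, where $j=4i-1$ is given by (a). The exteriors $M_t$ also have properties (A) and (B).

Suppose that the restrictions of $F_t$ and $F_{t'}$ to $N\times0$ are isotopic. By isotopy extension and uniqueness of tubular neighborhoods, $F_{t'}$ is ambient isotopic to $(v,w)\mapsto F_t(v,\psi(v)w)$ for some $\psi:N\to SO(k)$. Hence $\theta(F_{t'})=\theta(F_t)+\psi^*\chi$.

By (B) for $M_{t'}$, the map $v\mapsto F_t(v,\psi(v)w_0)$ is null-homotopic in $M_t$. By (A) for $M_t$, the map $v\mapsto\psi(v)w_0$ is then null-homotopic in $S^{k-1}$. So $\psi$ deforms into $SO(k-1)$. The inequality $j\ge2k-3$ means $2i\ge k-1$. Thus on $BSO(k-1)$ the class $p_i$ is zero or the square of the Euler class, and its suspension $\chi$ vanishes on $SO(k-1)$. Hence $\psi^*\chi=0$ and $t=t'$.

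\step{Cases (b) and (c).} We use a classical construction; see [4], [7]. Let $\{j,j'\}=\{p,q\}$, and let $\varphi$ be a smooth map from $S^j$ to the Stiefel manifold of $(j'+1)$-frames in $\R^{m-j}$. It defines a solid torus
$$S^j\times D^{j'+1}\to S^j\times D^{m-j}\subset S^m,\qquad(v,w)\mapsto(v,\varphi(v)w),$$
whose boundary is an embedding $f_\varphi$ of $N$.

In case (c) take $j=q$, so that $m-j=q+1$. Fix $w_0\in S^p$. Since $q$ is odd, the image of $\pi_q(SO(q+1))\to\pi_q(S^q)$ contains all even integers. So we can choose $\varphi$ with $v\mapsto\varphi(v)w_0$ of degree $2t$, for any $t>0$. The spheres $f_\varphi(S^q\times w_0)$ and $f_\varphi(S^q\times(-w_0))$ then have linking number $\pm2t$, which distinguishes the embeddings. This argument works for every $k\ge1$.

In case (b) we use a version of the invariant of Bo\'echat and Haefliger [13]. Let $\tau$ be the tangent bundle along the fibres of $Y$. As $k-1$ is even, $e(\tau)-2u$ vanishes on the fibres. So it equals $\pr^*\kappa$ for a unique $\kappa\in H^{k-1}(N)$, which is an isotopy invariant.

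Take $j=k-1$. Let $\varphi(v)$ consist of $d_t(v)\in S^j\subset\R^{j+1}$ and the standard basis of $\R^{j'}$, where $d_t$ has degree $t>0$. Let $\sigma:N\to Y$ be the outward normal of the solid torus. Then $\sigma^*u=0$, since $\sigma(N)$ misses the solid torus. The bundle $\sigma^*\tau$ is the normal bundle of the solid torus, which over $S^j$ is $d_t^*TS^j$. Hence $\kappa[S^j]=\pm2t$, which distinguishes the embeddings.

\step{Case (d).} We use the passage from links to tori introduced in [6]. Let $W=S^{k-1}\vee S^{k+p-1}$, and let $z,y$ be the classes of the two spheres, so that $\pi_{*+1}(W)\otimes\Q=\LL(z,y)$.

Consider a link $S^n\sqcup S^q\to S^m$ with unknotted components. The meridians identify $\pi_i(W)$ with the $i$-th homotopy group of its complement for $i\le m-3$. Push each component off itself so that the copy is null-homotopic in the complement of that component. This gives $\lambda_1\in\pi_n(W)$ and $\lambda_2\in\pi_q(W)$. Haefliger's exact sequence [2, Theorem 1.3], [3, \S2.1] says that a pair $(\lambda_1,\lambda_2)$ occurs if and only if $\lambda_1$ projects to zero in $S^{k-1}$, $\lambda_2$ projects to zero in $S^{k+p-1}$, and the sum of Whitehead products $[\lambda_1,z]+[\lambda_2,y]$ is zero.

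By (d) and Lemma 6(ii), there is a nonzero pair $\beta\in\LL_{r,s-1}$, $\gamma\in\LL_{r-1,s}$ with $[\beta,y]+[\gamma,z]=0$. By Lemma 6(i), $\beta\ne0$. The degrees of $\beta$ and $\gamma$ are $q-1$ and $n-1$. As $r,s\ge1$, both projection conditions hold rationally. Clear denominators and torsion, and adjust the sign of $\gamma$ if necessary. We obtain $\bar\beta\in\pi_q(W)$, rationally a nonzero multiple of $\beta$, and for each $t>0$ a link with $\lambda_2=t\bar\beta$. Since $s\ge2$, the class $\bar\beta$ has infinite order in $Q=\pi_q(W)/\pi_q(S^{k-1})$.

Make the component $S^q$ standard, and thicken it to a thin standard solid torus $U=D^{p+1}\times S^q$. Join $\partial U$ to the component $S^n$ by a thin handle $D^n\times[0,1]$. Let $f_t$ be the resulting connected sum of $\partial U$ and $S^n$, with exterior $C$. Let $Z$ be the union of $U$, the handle and $S^n$.

Up to homotopy, $S^m\setminus Z$ is the complement of the link and an arc. So it is simply connected, and $\pi_q(S^m\setminus Z)=\pi_q(W)$. By Alexander duality and excision,
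$$H_i(S^m\setminus f_tN,\,S^m\setminus Z)\cong H^{m-i}(Z,f_tN)\cong H^{m-i}(U,\partial U\setminus\mathrm{Int}\,D^n).$$
The last group vanishes unless $i=m-p-1$, and $m-p-1\ge q+2$. Therefore $\pi_q(C)=\pi_q(W)$.

Choose $S^p\vee S^q\subset\partial U$ away from the handle, and lift it to $Y$ by a constant vector normal to $U$. The group $\pi_q(Y)$ is generated by the images of $\pi_q$ of the fibre and of these two lifted spheres. In $C$ the fibre is a meridian of $S^n$. The lifted $S^p$ bounds a parallel copy of $D^{p+1}$. The lifted $S^q$ represents $\lambda_2$. Hence
$$\mathrm{coker}\bigl(\pi_q(Y)\to\pi_q(C)\bigr)\cong Q/\langle t\bar\beta\rangle.$$
This finitely generated group is an isotopy invariant of $f_t$, and it contains an element of order $t$. So the $f_t$ represent infinitely many isotopy classes. \qed

\hd{Proof of Theorem 2 for $k\le2$.} Spinning classical knots gives, for every $l\ge1$, knots $S^l\to S^{l+2}$ with infinitely many different groups.

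\step{Codimension $2$.} The complement of the standard torus is homotopy equivalent to the suspension of $S^p\sqcup S^q$. So its fundamental group is $\Z$, generated by a meridian. By van Kampen's theorem, the connected sum of this torus with a knot $S^n\to S^{n+2}$ has the group of the knot. Hence $E^m(N)$ is infinite.

\step{Codimension $1$: infinite families.} For $p=1$ take the boundaries of tubular neighborhoods of knots $S^q\to S^{q+2}$ with different groups. For odd $p=q$ use the construction of case (c).

Now let $p\ge2$ and $\{j,j'\}=\{p,q\}$ with $4\mid j+1$. Apply Lemma 7 to the standard $K=S^j\times D^{j'+1}$. The normal direction along $\partial K=N$ is determined by the orientations. So the restriction of $\theta(F_t)$ to $N$ is an isotopy invariant of $F_t|_N$. Since $H^j(K;\Q)\to H^j(N;\Q)$ is injective, these embeddings are pairwise non-isotopic.

\step{Codimension $1$: finiteness.} Suppose that $p\ge2$, that $4$ divides neither $p+1$ nor $q+1$, and that $p=q$ only if $p$ is even. An embedded $N$ splits $S^m$ into two parts, which are simply connected by van Kampen's theorem. By the Mayer--Vietoris sequence and Alexander duality, the parts are $A\simeq S^p$ and $A'\simeq S^q$, and the two inclusions of $N$ form a homotopy equivalence $N\to S^p\times S^q$.

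There are finitely many such equivalences. Indeed, there are finitely many automorphisms of the ring $H^*(N)$, because for $p=q$ the form on $H^p(N)$ is symmetric hyperbolic. Let $SG_{l+1}$ be the space of degree one self-maps of $S^l$. An equivalence acting trivially on cohomology is determined by elements of $\pi_q(SG_{p+1})$ and $\pi_p(SG_{q+1})$. The group $\pi_i(SG_{l+1})$ is infinite only if $i=l$ is odd, or if $l$ is even and $i=2l-1$. So both groups are finite here.

Thus $A$ and $A'$ have finitely many homotopy types relative to $N$. The groups $H^*(A,N)$ and $H^*(A',N)$ are concentrated in degrees $q+1$, $p+1$ and $m$. So the hypothesis of Lemma~5 holds for every structure, and $A$ and $A'$ have finitely many diffeomorphism types relative to $N$. Fix these types, and the side of $N$ on which $A$ lies. Any two of the remaining embeddings then differ by an orientation preserving diffeomorphism of $S^m$. They are isotopic by the disc theorem, as before. \qed

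\bigskip

\noindent[1] A. Haefliger, Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$, Ann. Math. 83 (1966), p. 402--436.

\noindent[2] A. Haefliger, Enlacements de sph\`eres en codimension sup\'erieure \`a 2, Comment. Math. Helv. 41 (1966--67), p. 51--72.

\noindent[3] D. Crowley, S. Ferry and M. Skopenkov, The rational classification of links of codimension $>2$, Forum Math. 26 (2014); arXiv:1106.1455.

\noindent[4] A. Skopenkov, On the Haefliger--Hirsch--Wu invariants for embeddings and immersions, Comment. Math. Helv. 77 (2002), p. 78--124.

\noindent[5] M. Cencelj, D. Repov\v s and M. Skopenkov, Homotopy type of the complement of an immersion and classification of embeddings of tori, Russian Math. Surveys 62:5 (2007); arXiv:0803.4285. Full proofs: Classification of knotted tori in the 2-metastable dimension, Sb. Math. 203:11 (2012), p. 1654--1681.

\noindent[6] M. Skopenkov, When is the set of embeddings finite up to isotopy?, Intern. J. Math. 26:7 (2015); arXiv:1106.1878.

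\noindent[7] A. Skopenkov, Classification of knotted tori, arXiv:1502.04470.

\noindent[8] B. Fresse, V. Turchin and T. Willwacher, On the rational homotopy type of embedding spaces of manifolds in $\R^n$, arXiv:2008.08146.

\noindent[9] L. A. Lucas, O. Manzoli Neto and O. Saeki, A generalization of Alexander's torus theorem to higher dimensions and an unknotting theorem for $S^p\times S^q$ embedded in $S^{p+q+2}$, Kobe J. Math. 13 (1996), p. 145--165.

\noindent[10] C. T. C. Wall, Surgery on compact manifolds, 2nd ed., Amer. Math. Soc., 1999.

\noindent[11] Y. F\'elix, S. Halperin and J.-C. Thomas, Rational homotopy theory, Springer, 2001.

\noindent[12] A. Skopenkov, Embedding and knotting of manifolds in Euclidean spaces, London Math. Soc. Lect. Notes 347 (2008), p. 248--342.

\noindent[13] J. Bo\'echat and A. Haefliger, Plongements diff\'erentiables des vari\'et\'es orient\'ees de dimension 4 dans $\R^7$, in: Essays on Topology and Related Topics, Springer, 1970, p. 156--166.

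\end{document}
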